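\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notations}
\newtheorem*{ootp}{Outline of the proof}
\newtheorem*{oftp}{Organization of this paper}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zpb}{\breve{\mathbb{Z}}_p}
\newcommand{\Qpb}{\breve{\mathbb{Q}}_p}
\newcommand{\Kb}{\breve{K}_p}
\newcommand{\Vb}{\breve{V}}
\newcommand{\Lb}{\breve{\Lambda}}
\newcommand{\bLambda}{\mathbf{\Lambda}}
\newcommand{\bLb}{\breve{\mathbf{\Lambda}}}
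\newcommand{\bL}{\mathbf{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\loc}{\mathrm{loc}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\sml}{sim}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\VL}{VL}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Fil}{Fil}

\title[Bruhat--Tits stratification for spinor groups]{A direct construction of the Bruhat--Tits stratification for spinor groups with almost self-dual level structure}
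\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oki proved that the reduced subscheme of the basic Rapoport--Zink space for a spinor similitude group with almost self-dual level structure is stratified by Deligne--Lusztig varieties of Coxeter type. We give a short proof of this theorem which starts from the definition of the space. It does not pass through the hyperspecial case, and it needs $p$-divisible groups only at closed points and on their square-zero thickenings, together with the Hodge filtration of the universal group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intr}

This paper concerns the basic Rapoport--Zink spaces for spinor similitude groups at a prime $p>2$. They uniformize the basic loci of Shimura varieties for $\GSpin(n-2,2)$, and their reduced subschemes are unions of Deligne--Lusztig varieties indexed by lattices. Such a decomposition is called a Bruhat--Tits stratification, and the model for it is the work of Vollaard \cite{Vol10} on unitary groups. For spinor groups, it is due to Howard and Pappas \cite{HP17} at self-dual level, to Oki \cite{Oki20} at almost self-dual level, and to Q.~He and Zhou \cite{HZ25} at the level of an arbitrary vertex lattice. After perfection, there is also the group-theoretic approach of G\"ortz, X.~He and Nie (\cite{GHN19}, \cite{GHN20}).

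Our purpose is to simplify the proof of the main theorem of \cite{Oki20}. Let us recall what the two known proofs use. Oki embeds his space into a space of self-dual level and imports the stratification of \cite{HP17}. The latter rests on a description of points over imperfect fields, which needs Zink's windows and a theorem of Nisnevich on torsors. Oki further takes the connected components from \cite{HZ20}, the reducedness of the closed strata from \cite{LZ18}, and a comparison of two families of Deligne--Lusztig varieties from \cite{Oki22}. He and Zhou avoid imperfect fields. They compute tangent spaces over the smooth locus by the deformation theory of $p$-divisible groups with tensors (\cite{KP18}, \cite{KPZ24}), obtain an isomorphism on a dense open subset, and extend it by normality.

The proof below uses none of these structure theorems. The main point is that the reduced subscheme can be determined without knowing which deformations preserve the tensors. It is enough to know that the space is closed in the moduli space of all quasi-isogenies, and to know its closed points.

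\subsection{Main theorem}\label{mthm}

Let $(V,Q)$ be a non-degenerate quadratic space of dimension $n\geq 3$ over $\Qp$. We fix an \emph{almost self-dual} lattice $\bLambda$ in $V$, which means that $\bLambda$ is contained in its dual $\bLambda^{\vee}$ with colength $1$. It defines a parahoric subgroup $K_p$ of $G(\Qp)$, where $G:=\GSpin(V)$. Let $\RZ_{K_p}$ be the corresponding basic Rapoport--Zink space over $\spf\Zpb$. The height of the universal quasi-isogeny divides it into open and closed pieces $\RZ_{K_p}^{(i)}$ for $i\in\Z$. See Section \ref{dfrz}.

A certain $n$-dimensional quadratic space $\bL_0$ over $\Qp$ acts on the framing object by quasi-endomorphisms. A \emph{vertex lattice} is a lattice $\Lambda\subset\bL_0$ with $p\Lambda\subset\Lambda^{\vee}\subset\Lambda$. Its \emph{type} is $t(\Lambda):=\dim_{\Fp}\Lambda/\Lambda^{\vee}$, which is odd (Lemma \ref{type}). We write $\VL(\bL_0)$ for the set of vertex lattices. Let $\RZ_{K_p,\Lambda}^{(0)}$ be the closed formal subscheme of $\RZ_{K_p}^{(0)}$ on which $\Lambda^{\vee}$ acts by endomorphisms, and put
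\begin{equation*}
\BT_{K_p,\Lambda}^{(0)}:=\RZ_{K_p,\Lambda}^{(0)}\setminus\bigcup_{\Lambda'\subsetneq\Lambda}\RZ_{K_p,\Lambda'}^{(0)},
\end{equation*}
where $\Lambda'$ runs through vertex lattices.

\begin{thm}[{\cite[Theorem 1.1]{Oki20}}]\label{main}
Let $\Lambda\in\VL(\bL_0)$ be of type $2d+1$.
\begin{enumerate}
\item The $\RZ_{K_p}^{(i)}$ for $i\in\Z$ are the connected components of $\RZ_{K_p}$, and they are mutually isomorphic.
\item The scheme $\RZ_{K_p}^{(0),\red}$ has a locally finite stratification by locally closed subschemes
\begin{equation*}
\RZ_{K_p}^{(0),\red}=\coprod_{\Lambda'\in\VL(\bL_0)}\BT_{K_p,\Lambda'}^{(0)}.
\end{equation*}
\item The formal scheme $\RZ_{K_p,\Lambda}^{(0)}$ is a smooth irreducible projective variety over $\overline{\mathbb{F}}_p$. It is the scheme-theoretic closure of $\BT_{K_p,\Lambda}^{(0)}$, and
\begin{equation*}
\RZ_{K_p,\Lambda}^{(0)}=\coprod_{\Lambda'\subset\Lambda}\BT_{K_p,\Lambda'}^{(0)}.
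\end{equation*}
\item The stratum $\BT_{K_p,\Lambda}^{(0)}$ has dimension $d$, and is isomorphic to the Deligne--Lusztig variety of a Coxeter element for the group $\SO_{2d+1}$ of rank $d$.
\end{enumerate}
\end{thm}

Let $\varepsilon(V)$ be the Hasse invariant of $V$ and $(\,,\,)_p$ the Hilbert symbol. Set
\begin{equation*}
t_{\max}:=
\begin{cases}
n-1&\text{if }2\mid n,\\
n-2&\text{if $2\nmid n$ and $\varepsilon(V)=(p,-1)_p^{(n-1)/2}$},\\
n&\text{otherwise}.
\end{cases}
\end{equation*}

\begin{cor}\label{irrc}
The irreducible components of $\RZ_{K_p}^{(0),\red}$ are the $\RZ_{K_p,\Lambda}^{(0)}$ with $t(\Lambda)=t_{\max}$. They are smooth of dimension $(t_{\max}-1)/2$ and mutually isomorphic.
\end{cor}

We do not revisit the other results of \cite{Oki20}, on the singular points, on Shimura varieties and on intersection numbers.

\begin{ootp}
Closed points of $\RZ_{K_p}^{(0)}$ correspond to almost self-dual lattices $L$ which have distance at most $1$ from their Frobenius translates $\Phi L$. After this, there are three steps.

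First, we attach a vertex lattice to $L$. For $T:=\sum_{i\geq 0}\Phi^iL$, one of the two lattices $L+pT$ and $L\cap pT$ is $\Phi$-stable, and either possibility gives $pT\subset L$ at once (Lemma \ref{naka}).

Second, let $S_d$ be the variety which is expected to be $\RZ_{K_p,\Lambda}^{(0)}$. In each standard chart of the orthogonal Grassmannian, it has the equations
\begin{equation*}
c_{ij}^p-c_{ij}=t_it_j^p-t_i^pt_j\qquad(1\leq i<j\leq d).
\end{equation*}
We read off its smoothness, dimension and irreducibility from them (Proposition \ref{asch}).

Third, we map $\RZ_{K_p,\Lambda}^{(0),\red}$ to $S_d$. The Hodge filtration is the kernel of a single linear combination of elements of $\End(X)$, and the image point in $S_d$ tells us which combination to take. Endomorphisms are horizontal, so the Hodge filtration cannot move unless the image point moves. Thus the map is unramified at every point. Being proper and bijective, it is an isomorphism (Theorem \ref{prid}).
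\end{ootp}

\begin{rem}
The framework of vertex lattices and special lattices is taken from \cite{Vol10}, \cite{RTW14} and \cite{HP17}, and the auxiliary space $V^{\sharp}$ from \cite{MP16} and \cite{Oki20}. Proposition \ref{pnts} (i) is a case of \cite[Theorem 1.1]{HZ25}, and Proposition \ref{hull} is the ``crucial lemma'' of the subject. The morphism in Theorem \ref{prid} is adapted from \cite[\S 6.3]{HP17}. The idea of testing such a morphism on tangent vectors appears in \cite{LTXZZ}, \cite{FHI23} and \cite{HZ25}, and is close to the study of the period map in \cite{Ogu79}. Proposition \ref{rdcd} follows the plan of \cite[\S 4]{LZ18}. The study of Coxeter varieties in big cells goes back to \cite{Lus76}. What we add are the short arguments for the three steps above.
\end{rem}

\begin{oftp}
Section \ref{prlm} treats Clifford modules and the admissible set. Section \ref{rzsp} lists what we use from the construction of $\RZ_{K_p}$, and describes its closed points. Section \ref{dlso} studies the variety $S_d$. Theorem \ref{main} and Corollary \ref{irrc} are proved in Section \ref{strc}.
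\end{oftp}

\begin{nota}
\mbox{}
\begin{itemize}
\item \textbf{Fields.} We put $k:=\overline{\mathbb{F}}_p$, $\Zpb:=W(k)$ and $\Qpb:=\Zpb[1/p]$, with Frobenius $\sigma$. The ring of dual numbers is $k[\epsilon]$. For a $\Zp$-module $A$, we write $\breve{A}:=A\otimes_{\Zp}\Zpb$.
\item \textbf{Lattices.} Duals are taken for $[v,w]:=Q(v+w)-Q(v)-Q(w)$. For two lattices in the same space, put $\delta(L,L'):=\length(L/L\cap L')$. This is symmetric for lattices of the same volume, and we use it only for these.
\item \textbf{Vector bundles.} On a reduced scheme locally of finite type over $k$, consider a map of vector bundles with the same rank at all closed points. Its kernel is a subbundle, and commutes with base change. We use this without comment.
\end{itemize}
\end{nota}

\section{Preliminaries}\label{prlm}

\subsection{Quadratic spaces and Clifford modules}\label{quad}

We use the same data as \cite[\S 2]{Oki20}. Choose an orthogonal basis $x_1,\ldots,x_n$ of $\bLambda$ with $[x_1,x_1]=pa_1$ and $[x_i,x_i]=a_i$ for $i\geq 2$, where all $a_i$ are units. Adjoin an orthogonal vector $x_0$ with $Q(x_0)=-Q(x_1)$, and put
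\begin{equation*}
V^{\sharp}:=V\oplus\Qp x_0,\qquad \bLambda^{\sharp}:=\bLambda+\Zp\,p^{-1}(x_1-x_0).
\end{equation*}
Then $\bLambda^{\sharp}$ is self-dual, contains $x_0$, and meets $V$ in $\bLambda$. The group $G$ acts on $V^{\sharp}$ by $g\bullet v:=gvg^{-1}$, and fixes $x_0$. Let $\sml\colon G\rightarrow\mathbb{G}_m$ be the spinor similitude. Then $\kappa:=\ord_p\circ\sml$ is the Kottwitz map, and the parahoric subgroup attached to $\bLambda$ is
\begin{equation*}
\Kb:=\{g\in G(\Qpb)\mid g\bullet\bLb=\bLb,\ \kappa(g)=0\}.
\end{equation*}

The cocharacter $\mu$ is, up to conjugacy, $t\mapsto t^{-1}ef+fe$, where $e,f\in\Vb$ are isotropic and $[e,f]=1$. The basic element $b$ is a $\Zpb^{\times}$-multiple of $p^{-1}x_2x_1$. It acts by $-1$ on $x_1,x_2$, fixes the other $x_i$, and has $\kappa(b)=-1$.

Exactly two self-dual lattices contain $\bLb\oplus\Zpb x_0$, each with colength $1$, and $b$ exchanges them. An element of $G(\Qpb)$ which stabilizes $\bLb^{\sharp}$ lies in $p^{\Z}\GSpin(\bLambda^{\sharp})(\Zpb)$, so $\kappa$ is even on it. Since $\kappa(b)$ is odd, it follows that $\Kb\subset\GSpin(\bLambda^{\sharp})(\Zpb)$.

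Let $C(\bLambda^{\sharp})$ be the Clifford algebra, and put $D:=\Hom_{\Zp}(C(\bLambda^{\sharp}),\Zpb)$ and $N:=D[1/p]$. We let $g\in G(\Qpb)$ and $v\in\Vb^{\sharp}$ act on $N$ by $(g\phi)(c):=\phi(g^{-1}c)$ and $(v\phi)(c):=\phi(vc)$. In $\End(N)$ we have
\begin{equation}\label{clrl}
vw+wv=[v,w],\qquad g\circ v\circ g^{-1}=g\bullet v.
\end{equation}
The first relation and the self-duality of $\bLambda^{\sharp}$ give
\begin{equation}\label{stbl}
\bLb^{\sharp}=\{v\in\Vb^{\sharp}\mid vD\subset D\}.
\end{equation}

Put $F:=b\sigma$ on $N$, and $\Phi(v):=F\circ v\circ F^{-1}=b\bullet\sigma(v)$ on $\Vb^{\sharp}$. We define $\bL_0:=\Vb^{\Phi}$. If $u\in\Zp^{\times}$ is a non-square, then
\begin{equation}\label{bsl0}
\sqrt{u}\,x_1,\ \sqrt{u}\,x_2,\ x_3,\ldots,x_n
\end{equation}
is an orthogonal basis of $\bL_0$. Thus $(\Vb,\Phi)=(\bL_0\otimes\Qpb,1\otimes\sigma)$. A lattice $T\subset\Vb$ with $\Phi T\subset T$ satisfies $\Phi T=T$ by comparison of volumes, and comes from a lattice in $\bL_0$ by Lang's theorem.

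The following lemma is standard; compare \cite[\S 1]{MP16} and \cite[Lemma 4.1.2]{LZ18}.

\begin{lem}\label{clif}
Let $R$ be a local $\Zpb$-algebra, and $E$ a self-dual quadratic $R$-module. Suppose that $E$ acts on a non-zero finite free $R$-module $H$, and that $vw+wv=[v,w]$ for $v,w\in E$. Let $\xi\in E$ be isotropic and non-zero modulo the maximal ideal, and let $v\in E$.
\begin{enumerate}
\item The map $E\rightarrow\End_R(H)$ is injective, and $\ker\xi=\xi H$ is a direct summand of $H$.
\item The vector $v$ kills $\ker\xi$ if and only if $v\in R\xi$.
\item The vector $v$ preserves $\ker\xi$ if and only if $[v,\xi]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $w\in E$ with $[w,\xi]=1$.

(i): A vector which acts by zero is orthogonal to $E$. The rest follows from $\xi^2=0$ and $\xi w+w\xi=1$.

(ii): If $v\xi=0$, then $0=wv\xi-v\xi w=[w,v]\xi-v$. The converse is clear.

(iii): We have $\xi v\xi=[v,\xi]\xi$.
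\end{proof}

\subsection{The admissible set}\label{adms}

Put $m:=\lfloor(n-1)/2\rfloor$. We write $\bLb$ as the orthogonal sum of $m$ hyperbolic planes $\Zpb e_i\oplus\Zpb f_i$ and a lattice $A$, which is $\Zpb x_1$ or $\Zpb x_1\oplus\Zpb x_n$. Note that $A$ is the set of vectors of integral norm in the anisotropic space $A[1/p]$. For $\lambda\in\Z^m$, set
\begin{equation*}
L(\lambda):=A\oplus\bigoplus_{i=1}^{m}(\Zpb\,p^{-\lambda_i}e_i\oplus\Zpb\,p^{\lambda_i}f_i).
\end{equation*}

We recall some Bruhat--Tits theory (\cite{Tit79}, \cite{HR08}). The Iwahori--Weyl group $\widetilde{W}$ is represented by the elements of $G(\Qpb)$ which permute the $2m$ lines $\Qpb e_i$, $\Qpb f_i$, and we have $G(\Qpb)=\Kb\widetilde{W}\Kb$. It acts by Euclidean isometries on the apartment $\R^m$, in such a way that $w\bullet\bLb=L(w(0))$. The affine Weyl group is the kernel of $\kappa$. Fix an alcove $\mathfrak{a}$ with $0$ in its closure. The Bruhat order is generated by the relations $sw<w$, where $s$ is the reflection in a wall separating $\mathfrak{a}$ from $w\mathfrak{a}$.

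The Weyl conjugates of $\mu(p)$ are the $2m$ elements
\begin{equation*}
\tau_i:=p^{-1}e_if_i+f_ie_i,\qquad\tau_{-i}:=p^{-1}f_ie_i+e_if_i.
\end{equation*}
They have $\kappa=-1$, and act as the translations by the $2m$ vectors of length $1$ in $\Z^m$. By definition, $\Adm(\mu)$ consists of the $w$ with $w\leq\tau_j$ for some $j$.

\begin{lem}\label{admi}
\mbox{}
\begin{enumerate}
\item The map $g\mapsto g\bullet\bLb$ is a bijection from $\ker(\kappa)/\Kb$ onto the set of almost self-dual lattices in $\Vb$.
\item Any two almost self-dual lattices $L,L'\subset\Vb$ satisfy $(L')^{\vee}\subset L^{\vee}+L'$.
\item An element $h\in G(\Qpb)$ lies in $\Kb\Adm(\mu)\Kb$ if and only if $\kappa(h)=-1$ and $\delta(\bLb,h\bullet\bLb)\leq 1$. In this case $\delta(\bLb^{\sharp},h\bullet\bLb^{\sharp})=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Units of $\Zpb$ are squares, so all almost self-dual lattices are isometric. Each is preserved by a reflection, and $G(\Qpb)\rightarrow\SO(V)(\Qpb)$ is surjective. Hence $G(\Qpb)$ permutes them transitively. So does $\ker(\kappa)$, because $b\bullet\bLb=\bLb$ and $\kappa(b)=-1$.

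(ii): By (i) and $G(\Qpb)=\Kb\widetilde{W}\Kb$, we may assume $L=L(0)$ and $L'=L(\lambda)$. Both duals are obtained by adjoining $p^{-1}x_1$.

(iii): We may assume that $h$ represents $w\in\widetilde{W}$. For $\lambda:=w(0)$, we have $\delta(\bLb,h\bullet\bLb)=\sum_i|\lambda_i|$. This is at most $1$ if and only if the Euclidean length $|w(0)|$ is at most $1$.

If the wall of a reflection $s$ separates $\mathfrak{a}$ from $w\mathfrak{a}$, then $|sw(0)|\leq|w(0)|$. Hence admissible elements satisfy the two conditions. (This is a case of ``admissible implies permissible'' in \cite{KR00}.)

Conversely, assume the two conditions. If $\lambda\neq 0$, then $h\in\tau_j\Kb$ for some $j$. Suppose $\lambda=0$. The element $s:=x_1(p^{-1}e_1+f_1)$ has $\kappa(s)=0$, and acts by $\lambda_1\mapsto 1-\lambda_1$. So it is the reflection in a wall, and this wall separates $0$ from $\tau_1(0)$. Thus $s\tau_1$ is admissible and fixes $0$, and $h\in s\tau_1\Kb=b\Kb$.

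The last assertion holds for $h=\tau_j$ and for $h=b$, and $\Kb$ stabilizes $\bLb^{\sharp}$.
\end{proof}

\section{Rapoport--Zink spaces}\label{rzsp}

\subsection{Defining properties}\label{dfrz}

Let $\X_0$ be the $p$-divisible group over $k$ with contravariant Dieudonn\'e module $(D,F)$. The elements of $\bL_0\oplus\Qp x_0$ commute with $F$, so they are quasi-endomorphisms of $\X_0$. Let $\RZ(\X_0)$ be the moduli space of $p$-divisible groups $X$ with a quasi-isogeny $\rho$ from $\X_0$ modulo $p$. It is a formal scheme, locally formally of finite type over $\Zpb$ (\cite[Theorem 2.16]{RZ96}). The locus where a quasi-endomorphism of $\X_0$ induces an endomorphism of $X$ is closed (\cite[Proposition 2.9]{RZ96}). For each $r$, the locus in the special fiber where $p^r\rho$ and $p^r\rho^{-1}$ are isogenies is a projective $k$-scheme (\cite[2.22]{RZ96}).

A point $y\in\RZ(\X_0)(k)$ is determined by its Dieudonn\'e lattice $M_y\subset N$. Its Hodge filtration is
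\begin{equation*}
\Fil_y=pF^{-1}M_y/pM_y\subset M_y\otimes k.
\end{equation*}
Let $\tilde{y}$ be a lift of $y$ to an artinian local $\Zpb$-algebra $R$ whose maximal ideal has square zero. The trivial divided powers on this ideal are compatible with those on $(p)$, since $p>2$. So the Dieudonn\'e crystal of $X_{\tilde{y}}$ has the value $M_y\otimes R$ on $R$. Endomorphisms of $X_{\tilde{y}}$ act on it through the first factor, and preserve the Hodge filtration $\Fil_{\tilde{y}}\subset M_y\otimes R$. By Grothendieck--Messing theory \cite{Mes72} and the rigidity of quasi-isogenies, $\tilde{y}\mapsto\Fil_{\tilde{y}}$ identifies the tangent space of $\RZ(\X_0)\otimes k$ at $y$ with that of the Grassmannian of $M_y\otimes k$ at $\Fil_y$.

The space $\RZ_{K_p}$ is the one constructed by Hamacher and Kim \cite{HK19} from the data of Section \ref{quad}; see also \cite[\S 4]{Oki20}. We use only the following properties, which are part of its construction.

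\begin{itemize}
\item[(RZ1)] It is a closed formal subscheme of $\RZ(\X_0)$. It is stable under the group $J(\Qp)$ of elements of $G(\Qpb)$ which commute with $F$.
\item[(RZ2)] The map $g\mapsto gD$ is a bijection
\begin{equation*}
\{g\in G(\Qpb)\mid g^{-1}b\sigma(g)\in\Kb\Adm(\mu)\Kb\}/\Kb\xrightarrow{\ \cong\ }\RZ_{K_p}(k).
\end{equation*}
\item[(RZ3)] The tensor $x_0$ is an endomorphism of the universal $p$-divisible group. If $\tilde{y}\in\RZ_{K_p}(k[\epsilon])$ lifts $gD$, then $g^{-1}\Fil_{\tilde{y}}$ is a point of the local model $M^{\loc}$.
\end{itemize}

Here $M^{\loc}$ is the closure, in the Grassmannian of $D$ over $\Zpb$, of the $G$-orbit of the filtration defined by $\mu$ (\cite[\S\S 2.3, 3.2, 4.2]{KP18}, \cite{KPZ24}). This orbit consists of the kernels of the non-zero isotropic vectors of $\Vb$. Property (RZ3) is not needed for the reduced subscheme. It enters only in Proposition \ref{rdcd}.

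We have $\det(g\mid N)=\sml(g)^{-2^n}$. So $gD\mapsto\kappa(g)$ is a non-zero multiple of the height of $\rho$, and is locally constant. We let $\RZ_{K_p}^{(i)}$ be the open and closed locus where it equals $i$. The element $p^{-1}x_2x_1$ lies in $J(\Qp)$ and has $\kappa=-1$, so it induces isomorphisms
\begin{equation}\label{shft}
\RZ_{K_p}^{(i)}\cong\RZ_{K_p}^{(i-1)}.
\end{equation}

\subsection{Closed points}

\begin{dfn}
A lattice $L\subset\Vb$ is \emph{special} if it is almost self-dual and $\delta(L,\Phi L)\leq 1$.
\end{dfn}

For $y\in\RZ_{K_p}(k)$ with $M_y=gD$, put $L_y:=\Phi^{-1}(g\bullet\bLb)$ and $L_y^{\sharp}:=\Phi^{-1}(g\bullet\bLb^{\sharp})$. Then $L_y^{\sharp}$ is self-dual, contains $x_0$, and meets $\Vb$ in $L_y$. By \eqref{clrl} and \eqref{stbl}, we have
\begin{equation}\label{lyst}
\Phi L_y^{\sharp}=\{v\in\Vb^{\sharp}\mid vM_y\subset M_y\},\qquad
L_y^{\sharp}=\{v\in\Vb^{\sharp}\mid vF^{-1}M_y\subset F^{-1}M_y\}.
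\end{equation}
In particular, $E_y:=\Phi L_y^{\sharp}\otimes k$ acts on $M_y\otimes k$ as in Lemma \ref{clif}.

\begin{prop}\label{pnts}
\mbox{}
\begin{enumerate}
\item The map $y\mapsto L_y$ is a bijection from $\RZ_{K_p}^{(0)}(k)$ onto the set of special lattices.
\item We have $\delta(L_y^{\sharp},\Phi L_y^{\sharp})=1$. For $v_y\in L_y^{\sharp}\setminus\Phi L_y^{\sharp}$, the class $\xi_y\in E_y$ of $pv_y$ is non-zero and isotropic, and $\Fil_y=\ker\xi_y$.
\end{enumerate}
\end{prop}

\begin{proof}
For $h:=g^{-1}b\sigma(g)$, we have $\Phi(g\bullet\bLb)=gh\bullet\bLb$, and likewise for $\bLb^{\sharp}$. So (i) and the first assertion of (ii) follow from (RZ2) and Lemma \ref{admi}. It follows that $pv_y$ lies in $\Phi L_y^{\sharp}\setminus p\Phi L_y^{\sharp}$, and its norm $p^2Q(v_y)$ vanishes modulo $p$.

By \eqref{lyst}, $v_y$ preserves $M':=pF^{-1}M_y$. Since $pM_y\subset M'\subset M_y$, we get $pv_yM_y\subset M'$ and $pv_yM'\subset pM_y$. So $\Fil_y$ lies between the image and the kernel of $\xi_y$. These agree by Lemma \ref{clif} (i).
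\end{proof}

\section{Deligne--Lusztig varieties for odd orthogonal groups}\label{dlso}

Let $\Omega$ be a non-degenerate quadratic space of dimension $2d+1$ over $\Fp$, and $\Phi$ the Frobenius of $\Omega\otimes k$. Let $\OGr(\Omega)$ be the $k$-variety of totally isotropic subspaces of dimension $d$. We consider the reduced closed subscheme
\begin{equation*}
S_d:=\{\cL\in\OGr(\Omega)\mid\dim(\cL+\Phi\cL)\leq d+1\},
\end{equation*}
and its open subscheme $S_d^{\circ}$ where $\cL$ contains no non-zero vector of $\Omega$. Scaling the form changes neither of them. So we may assume that $\Omega$ is the orthogonal sum of $d$ hyperbolic planes $\langle e_i,f_i\rangle$ and a line $\langle z\rangle$ with $Q(z)=1$. In particular, $S_d$ depends only on $d$.

\begin{prop}\label{asch}
The projective scheme $S_d$ is smooth and irreducible of dimension $d$.
\end{prop}

\begin{proof}
Let $U\subset\OGr(\Omega)$ be the big cell of subspaces which project isomorphically onto $\langle e_1,\ldots,e_d\rangle$. Such a subspace $\cL$ has a unique basis
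\begin{equation*}
v_i=e_i+t_iz+\sum_j(c_{ij}-t_it_j)f_j\qquad(1\leq i\leq d),
\end{equation*}
and isotropy means that the matrix $(c_{ij})$ is alternating. We compute
\begin{equation*}
\Phi v_i-v_i=(t_i^p-t_i)\Bigl(z-\sum_j(t_j^p+t_j)f_j\Bigr)+\sum_j\beta_{ij}f_j,\qquad
\beta_{ij}:=c_{ij}^p-c_{ij}+t_i^pt_j-t_it_j^p.
\end{equation*}
These vectors lie in the complement $\langle z,f_1,\ldots,f_d\rangle$ of $\cL$. So $\cL$ belongs to $S_d$ if and only if they span at most a line. The matrix $\beta$ is alternating, and hence cannot have rank $1$. Therefore the condition is $\beta=0$, that is,
\begin{equation*}
c_{ij}^p-c_{ij}=t_it_j^p-t_i^pt_j\qquad(i<j).
\end{equation*}
These equations define a finite \'etale cover of the affine space with coordinates $t_1,\ldots,t_d$. A non-trivial $\Fp$-linear combination of the right-hand sides has degree $p+1$, so it is not of the form $\phi^p-\phi$ with $\phi\in k[t_1,\ldots,t_d]$. By Artin--Schreier theory, the cover is connected. Thus $S_d\cap U$ is smooth and connected of dimension $d$.

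Exchanging $e_i$ and $f_i$ for the $i$ in a subset of $\{1,\ldots,d\}$ gives the $2^d$ Weyl translates of $U$. They cover $\OGr(\Omega)$, and the same argument applies to each. The translate for $\{i\}$ meets $U$ in the locus $t_i\neq 0$, which meets $S_d$. In the same way, any two translates which differ by one exchange meet in $S_d$. Hence $S_d$ is connected.
\end{proof}

The flag variety of $\SO(\Omega)$ consists of the totally isotropic flags $0=\cF_0\subset\cdots\subset\cF_d$ with $\dim\cF_j=j$. The relative position of two flags is the simple reflection $s_j$ when they differ exactly in the $j$-th term. Let $X(w)$ be the Deligne--Lusztig variety of the Coxeter element $w:=s_d\cdots s_1$. It consists of the flags $\cF$ such that $(\cF,\Phi\cF)$ has relative position $w$, and it is non-empty and smooth (\cite[1.4]{DL76}).

\begin{prop}\label{coxt}
The map $\cF\mapsto\cF_d$ is an isomorphism $X(w)\cong S_d^{\circ}$.
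\end{prop}

\begin{proof}
The expression for $w$ is reduced. So $\cF\in X(w)$ means that we can pass from $\cF$ to $\Phi\cF$ through flags by changing the terms of index $d,d-1,\ldots,1$ in this order. This says that $\cF_{j-1}\subset\Phi\cF_j\neq\cF_j$ for all $j$, or equivalently
\begin{equation}\label{flag}
\cF_{j-1}=\cF_j\cap\Phi\cF_j\qquad(1\leq j\leq d).
\end{equation}
Then $\cF_d\in S_d^{\circ}$, because a $\Phi$-fixed vector of $\cF_d$ lies in every $\cF_j$.

Conversely, start from $\cF_d\in S_d^{\circ}$ and define the $\cF_j$ by \eqref{flag}. No non-zero $\cF_j$ is $\Phi$-stable, so the dimension drops at each step until it is zero. It drops by one at the first step. If $\cF_j$ is a hyperplane in $\cF_{j+1}$, then $\cF_j$ and $\Phi\cF_j$ are hyperplanes in $\Phi\cF_{j+1}$, so it drops by at most one at the next step. Thus $\dim\cF_j=j$. The $\cF_j$ therefore form subbundles on $S_d^{\circ}$, and they define the inverse morphism.
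\end{proof}

\section{Structure of the Rapoport--Zink space}\label{strc}

\subsection{Vertex lattices}

For $\Lambda\in\VL(\bL_0)$, the forms $pQ$ and $Q$ make $\Lambda/\Lambda^{\vee}$ and $\Lambda^{\vee}/p\Lambda$ non-degenerate quadratic spaces over $\Fp$. The vertex lattices $\Lambda'\subset\Lambda$ correspond to the totally isotropic subspaces $(\Lambda')^{\vee}/\Lambda^{\vee}$ of the first space. The vertex lattices $\Lambda'\supset\Lambda$ correspond to the totally isotropic subspaces $p\Lambda'/p\Lambda$ of the second.

\begin{lem}\label{type}
Vertex lattices exist and have odd type. The maximal ones are those of type $t_{\max}$.
\end{lem}

\begin{proof}
The dual of the span of \eqref{bsl0} is a vertex lattice of type $1$. The parity of the type is that of the valuation of the discriminant of $\bL_0$. A vertex lattice $\Lambda$ is maximal if and only if the space $\Lambda^{\vee}/p\Lambda$, of dimension $n-t(\Lambda)$, is anisotropic. The Witt class of this space is the first residue form of $\bL_0$, which is independent of $\Lambda$ (\cite[VI.1]{Lam05}). So it is the class of $\langle ua_2,a_3,\ldots,a_n\rangle$.

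For even $n$, the anisotropic part of this form has dimension $1$. For odd $n$, it has dimension $2$ if $(-1)^{(n-1)/2}a_2\cdots a_n$ is a square, and $0$ otherwise. It remains to note that $\varepsilon(V)=(p,a_2\cdots a_n)_p$ for odd $n$.
\end{proof}

The next lemma does not involve the quadratic form.

\begin{lem}\label{naka}
Let $L\subset\Vb$ be a lattice with $\delta(L,\Phi L)\leq 1$, and $T$ the smallest $\Phi$-stable lattice containing $L$. Then $pT\subset L$.
\end{lem}

\begin{proof}
The lattice $L':=L\cap\Phi^{-1}L$ has colength at most $1$ in $L$. If $L\cap pT\subset L'$, then $L\cap pT$ is $\Phi$-stable. So $p^{-1}L\cap T$ is a $\Phi$-stable lattice containing $L$, and it equals $T$. Otherwise $L=L'+(L\cap pT)$, which gives $\Phi L\subset L+pT$. So $L+pT$ is $\Phi$-stable and equals $T$, and $L=T$ by Nakayama's lemma.
\end{proof}

\begin{prop}\label{hull}
For a special lattice $L$, there is $\Lambda(L)\in\VL(\bL_0)$ with the following property: a vertex lattice $\Lambda$ satisfies $\Lambda^{\vee}\subset L$ if and only if $\Lambda(L)\subset\Lambda$.
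\end{prop}

\begin{proof}
Let $T$ be as in Lemma \ref{naka}, and put $T':=T+L^{\vee}$. Lemma \ref{admi} (ii) gives $\Phi L^{\vee}\subset L^{\vee}+\Phi L$. So $T'$ is the smallest $\Phi$-stable lattice containing $L^{\vee}$. Dually, $(T')^{\vee}$ is the largest $\Phi$-stable lattice contained in $L$. Since $pT'=pT+pL^{\vee}\subset L$, we obtain $pT'\subset(T')^{\vee}\subset T'$. Hence $\Lambda(L):=T'\cap\bL_0$ is a vertex lattice, and it has the required property.
\end{proof}

The following is a form of the connectedness of the Bruhat--Tits building.

\begin{lem}\label{conn}
Any two vertex lattices are joined by a finite sequence of vertex lattices in which each term contains, or is contained in, the next.
\end{lem}

\begin{proof}
Fix $\Lambda'\in\VL(\bL_0)$ and a class for the equivalence relation generated by inclusion. In this class choose $\Lambda$ with $\Lambda+\Lambda'$ minimal and, subject to this, with $\Lambda$ maximal. It suffices to show $\Lambda'\subset\Lambda$. Define $\Lambda_1\subset\Lambda\subset\Lambda_2$ by
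\begin{equation*}
\Lambda_1^{\vee}:=\Lambda^{\vee}+(\Lambda\cap(\Lambda')^{\vee}),\qquad
\Lambda_2:=\Lambda+(p^{-1}\Lambda^{\vee}\cap\Lambda').
\end{equation*}
The form $[\,,\,]$ is integral on $\Lambda_1^{\vee}$, and $p[\,,\,]$ is integral on $\Lambda_2$. So $\Lambda_1$ and $\Lambda_2$ are vertex lattices in our class. Minimality gives $\Lambda_1+\Lambda'=\Lambda+\Lambda'$. Taking duals, we find $\Lambda\cap(\Lambda')^{\vee}\subset\Lambda^{\vee}$. Since $\Lambda_2+\Lambda'=\Lambda+\Lambda'$, maximality gives $\Lambda_2=\Lambda$. Together with $p\Lambda'\subset(\Lambda')^{\vee}$, these yield
\begin{equation*}
\Lambda\cap p\Lambda'\subset\Lambda^{\vee}\cap p\Lambda'\subset p\Lambda.
\end{equation*}
So the finite $p$-group $\Lambda'/(\Lambda\cap\Lambda')$ has no element of order $p$, and is trivial.
\end{proof}

\subsection{Closed strata}

In this subsection we fix $\Lambda\in\VL(\bL_0)$ of type $2d+1$, and let $Z$ be the reduced subscheme of $\RZ_{K_p,\Lambda}^{(0)}$. Since $\Phi$ fixes $\Lambda^{\vee}$, \eqref{lyst} and Proposition \ref{hull} give, for $y\in\RZ_{K_p}^{(0)}(k)$,
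\begin{equation}\label{memb}
y\in Z(k)\iff\Lambda^{\vee}\subset L_y\iff\Lambda(L_y)\subset\Lambda.
\end{equation}
Put $\Lambda^{\sharp}:=\Lambda\oplus\Zp\,p^{-1}x_0$, so that $\Lambda^{\sharp,\vee}=\Lambda^{\vee}\oplus\Zp x_0$. We equip
\begin{equation*}
\Omega:=\Lambda/\Lambda^{\vee}\subset\Omega^{\sharp}:=\Lambda^{\sharp}/\Lambda^{\sharp,\vee}
\end{equation*}
with the form $pQ$. For $y\in Z(k)$, both $L_y^{\sharp}$ and $\Phi L_y^{\sharp}$ contain $\Lb^{\sharp,\vee}$. Being self-dual, they define two Lagrangian subspaces of $\Omega^{\sharp}\otimes k$, of dimension $d+1$.

\begin{thm}\label{prid}
There is an isomorphism $r_{\Lambda}\colon Z\xrightarrow{\cong}S_d$ with $r_{\Lambda}(y)=L_y/\Lb^{\vee}$ for $y\in Z(k)$.
\end{thm}

\begin{proof}
The map $L\mapsto L/\Lb^{\vee}$ identifies the almost self-dual lattices containing $\Lambda^{\vee}$ with $\OGr(\Omega)(k)$. So the formula defines a bijection $Z(k)\rightarrow S_d(k)$, by Proposition \ref{pnts} (i) and \eqref{memb}. We show that it comes from a proper morphism $Z\rightarrow\OGr(\Omega)$ which is injective on tangent spaces. Such a morphism is a closed immersion, and its image is $S_d$ because both schemes are reduced.

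\emph{Step 1: the morphism.} Let $\cH$ be the vector bundle on $Z$ given by the Dieudonn\'e crystal of the universal group $X$, and $\Fil\subset\cH$ the Hodge filtration. The element $x_0$ is an endomorphism at all closed points by \eqref{lyst}, and hence over the reduced scheme $Z$. So $\Lambda^{\sharp,\vee}$ acts on $X$. Letting $v\in\Lambda^{\sharp}$ act through $pv$, we obtain
\begin{equation*}
\theta\colon\Omega^{\sharp}\otimes_{\Fp}\cO_Z\rightarrow\mathcal{E}nd(\cH).
\end{equation*}
Put $\cA:=\ker\theta$ and $\cB:=\{v\mid\theta(v)\Fil=0\}$. By Lemma \ref{clif} (i), (ii) and Proposition \ref{pnts} (ii), the corresponding kernels at $y\in Z(k)$ are
\begin{equation*}
\Phi L_y^{\sharp}/\Lb^{\sharp,\vee}\qquad\text{and}\qquad(L_y^{\sharp}+\Phi L_y^{\sharp})/\Lb^{\sharp,\vee}.
\end{equation*}
Thus $\cA\subset\cB$ are subbundles of ranks $d+1$ and $d+2$, and $\cA$ is Lagrangian. In the self-dual bundle $\cB/\cB^{\perp}$ of rank $2$, the isotropic line $\cA/\cB^{\perp}$ has a unique isotropic complement. Let $\cL^{\sharp}\subset\cB$ be its inverse image. Its fiber at $y$ is the only Lagrangian in $\cB_y$ other than $\cA_y$, namely $L_y^{\sharp}/\Lb^{\sharp,\vee}$. This meets $\Omega\otimes k$ in $L_y/\Lb^{\vee}$, which has dimension $d$. So $\cL:=\cL^{\sharp}\cap(\Omega\otimes\cO_Z)$ is a totally isotropic subbundle of rank $d$, and it defines $r_{\Lambda}$.

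\emph{Step 2: properness.} For $y\in Z(k)$ with $M_y=gD$, we have $\kappa(g)=0$ and $g\bullet\bLb\subset\Lb$. So these $g$ have bounded image in $(\SO(V)\times\mathbb{G}_m)(\Qpb)$. The homomorphism $G\rightarrow\SO(V)\times\mathbb{G}_m$ has kernel $\{\pm 1\}$, and hence is finite. By integral dependence, the matrix entries of $g^{\pm 1}$ on $N$ are bounded as well. Therefore $p^rD\subset M_y\subset p^{-r}D$ for some $r$ independent of $y$. By (RZ1) and the facts recalled in Section \ref{dfrz}, $Z$ is projective.

\emph{Step 3: tangent vectors.} Let $\tilde{y}\in Z(k[\epsilon])$ lift $y$, and suppose $\cL_{\tilde{y}}=\cL_y\otimes k[\epsilon]$. Let $\cL_y^{\perp}$ be the orthogonal of $\cL_y$ in $\Omega^{\sharp}\otimes k$. Then $\cL^{\sharp}_{\tilde{y}}/\cL_{\tilde{y}}$ is an isotropic line in the hyperbolic plane $(\cL_y^{\perp}/\cL_y)\otimes k[\epsilon]$. The two isotropic lines of a hyperbolic plane do not deform, so $\cL_{\tilde{y}}^{\sharp}=\cL_y^{\sharp}\otimes k[\epsilon]$.

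In particular, the class of $v_y\otimes 1$ lies in $\cL_{\tilde{y}}^{\sharp}\subset\cB_{\tilde{y}}$, where $v_y$ is as in Proposition \ref{pnts} (ii). It acts through $\theta$ on $\cH_{\tilde{y}}=M_y\otimes k[\epsilon]$ as $\xi_y\otimes 1$. Hence
\begin{equation*}
\Fil_{\tilde{y}}\subset\ker(\xi_y\otimes 1)=\Fil_y\otimes k[\epsilon].
\end{equation*}
Both sides are direct summands of the same rank, so they are equal. By Grothendieck--Messing theory, $\tilde{y}$ is the zero tangent vector.
\end{proof}

We next show that passing to the reduced subscheme did not change $\RZ_{K_p,\Lambda}^{(0)}$.

\begin{prop}\label{rdcd}
We have $\RZ_{K_p,\Lambda}^{(0)}=Z$.
\end{prop}

\begin{proof}
Let $(B,\fm)$ be the complete local ring of $\RZ_{K_p,\Lambda}^{(0)}$ at a closed point $y$. Its quotient $\widehat{\cO}_{Z,y}$ has dimension $d$, by Theorem \ref{prid} and Proposition \ref{asch}. It suffices to prove $\dim_k\fm/\fm^2\leq d$. Indeed, $B$ is then regular of dimension $d$, hence a domain, and so it equals this quotient. By (RZ3), all of $\Lambda^{\sharp,\vee}$ acts on the universal group over $B$.

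We first show $p\in\fm^2$. Let $\tilde{y}$ be the tautological point over $R:=B/\fm^2$, and take $v\in\Phi L_y^{\sharp}\setminus L_y^{\sharp}$. By \eqref{lyst}, $v$ preserves $M_y$ but not $\Fil_y$. So the map $\Fil_{\tilde{y}}\rightarrow(M_y\otimes R)/\Fil_{\tilde{y}}$ induced by $v$ has a unit among its matrix entries. On the other hand, $p$ times this map is zero, because $pv\in\Lb^{\sharp,\vee}$. Hence $p=0$ in $R$.

It remains to bound the space of $k[\epsilon]$-valued points $\tilde{y}$ lifting $y$. Consider the morphism $\langle\xi\rangle\mapsto\ker\xi$ from the quadric of isotropic lines in $\bLb^{\sharp}$ to the Grassmannian of $D$. By Lemma \ref{clif} (ii), it is a proper monomorphism, and hence a closed immersion. Its image contains $M^{\loc}$. So (RZ3) shows that $\Fil_{\tilde{y}}=\ker\tilde{\xi}$ for a unique isotropic line $\langle\tilde{\xi}\rangle\subset E_y\otimes k[\epsilon]$, which lifts $\langle\xi_y\rangle$. By Lemma \ref{clif} (iii), this line lies in $P\otimes k[\epsilon]$, where $P\subset E_y$ is the orthogonal of the image of $\Lb^{\sharp,\vee}$. We have $\dim P=\length(\Phi L_y^{\sharp}/\Lb^{\sharp,\vee})=d+1$. So our tangent space embeds into a tangent space of the $d$-dimensional projective space of lines in $P$.
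\end{proof}

\subsection{Bruhat--Tits stratification}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the assertions in the order (iv), (iii), (ii), (i). By Theorem \ref{prid} and Proposition \ref{rdcd}, we have an isomorphism $r_{\Lambda}\colon\RZ_{K_p,\Lambda}^{(0)}\cong S_d$. By \eqref{memb}, we also have
\begin{equation}\label{btpt}
\BT_{K_p,\Lambda}^{(0)}(k)=\{y\in\RZ_{K_p}^{(0)}(k)\mid\Lambda(L_y)=\Lambda\}.
\end{equation}

(iv): For $\Lambda'\subset\Lambda$, a closed point $y$ of $\RZ_{K_p,\Lambda}^{(0)}$ lies in $\RZ_{K_p,\Lambda'}^{(0)}$ if and only if $r_{\Lambda}(y)$ contains $(\Lambda')^{\vee}/\Lambda^{\vee}$. Every totally isotropic subspace of $\Omega$ is of this form. Hence $r_{\Lambda}$ identifies $\BT_{K_p,\Lambda}^{(0)}$ with $S_d^{\circ}$. Now apply Propositions \ref{coxt} and \ref{asch}.

(iii): The first assertion is Proposition \ref{asch}. The second holds because $S_d^{\circ}$ is a non-empty open subscheme of the integral scheme $S_d$. The decomposition involves finitely many locally closed subsets, so it can be checked on closed points. There it follows from \eqref{memb} and \eqref{btpt}.

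(ii): By \eqref{btpt}, every closed point lies in exactly one stratum. It suffices to prove local finiteness, since the same then follows for all points. Let $U\subset\RZ_{K_p}^{(0),\red}$ be a quasi-compact open subset. There is $r$ with $p^rD\subset M_y\subset p^{-r}D$ for all $y\in U(k)$. If $\RZ_{K_p,\Lambda'}^{(0)}$ meets $U$, then $p^{2r}(\Lambda')^{\vee}$ preserves $D$. By \eqref{stbl}, $\Lambda'$ is contained in the lattice $\Gamma:=p^{-2r-1}\bLb\cap\bL_0$. Hence $\Gamma^{\vee}\subset\Lambda'\subset\Gamma$, which leaves finitely many $\Lambda'$.

(i): By (ii) and (iii), $\RZ_{K_p}^{(0)}$ is covered by the non-empty connected subsets $\RZ_{K_p,\Lambda'}^{(0)}$. An inclusion of vertex lattices gives an inclusion of these subsets. So $\RZ_{K_p}^{(0)}$ is non-empty and connected, by Lemmas \ref{type} and \ref{conn}. We conclude by \eqref{shft}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{irrc}]
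The $\RZ_{K_p,\Lambda}^{(0)}$ form a locally finite cover by irreducible closed subsets. By Theorem \ref{main}, one of them is contained in another exactly when the same holds for the lattices. So the irreducible components correspond to the maximal vertex lattices. By Lemma \ref{type}, each of them is isomorphic to $S_{(t_{\max}-1)/2}$.
\end{proof}

\begin{thebibliography}{LTXZZ}

\bibitem[DL76]{DL76} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[FHI23]{FHI23} M.~Fox, B.~Howard and N.~Imai, \emph{Rapoport--Zink spaces of type $\mathrm{GU}(2,n-2)$}, arXiv:2308.03816.

\bibitem[GHN19]{GHN19} U.~G\"ortz, X.~He and S.~Nie, \emph{Fully Hodge--Newton decomposable Shimura varieties}, Peking Math. J. \textbf{2} (2019), 99--154.

\bibitem[GHN20]{GHN20} U.~G\"ortz, X.~He and S.~Nie, \emph{Basic loci of Coxeter type with arbitrary parahoric level}, arXiv:2006.08838.

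\bibitem[HK19]{HK19} P.~Hamacher and W.~Kim, \emph{$l$-adic \'etale cohomology of Shimura varieties of Hodge type with non-trivial coefficients}, Math. Ann. \textbf{375} (2019), 973--1044.

\bibitem[HP17]{HP17} B.~Howard and G.~Pappas, \emph{Rapoport--Zink spaces for spinor groups}, Compos. Math. \textbf{153} (2017), 1050--1118.

\bibitem[HR08]{HR08} T.~Haines and M.~Rapoport, \emph{On parahoric subgroups}, Adv. Math. \textbf{219} (2008), 188--198.

\bibitem[HZ20]{HZ20} X.~He and R.~Zhou, \emph{On the connected components of affine Deligne--Lusztig varieties}, Duke Math. J. \textbf{169} (2020), 2697--2765.

\bibitem[HZ25]{HZ25} Q.~He and R.~Zhou, \emph{On the basic locus of GSpin Shimura varieties with vertex stabilizer level}, arXiv:2505.08911.

\bibitem[KP18]{KP18} M.~Kisin and G.~Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES \textbf{128} (2018), 121--218.

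\bibitem[KPZ24]{KPZ24} M.~Kisin, G.~Pappas and R.~Zhou, \emph{Integral models of Shimura varieties with parahoric level structure, II}, arXiv:2409.03689.

\bibitem[KR00]{KR00} R.~Kottwitz and M.~Rapoport, \emph{Minuscule alcoves for $\mathrm{GL}_n$ and $\mathrm{GSp}_{2n}$}, Manuscripta Math. \textbf{102} (2000), 403--428.

\bibitem[Lam05]{Lam05} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. \textbf{67}, Amer. Math. Soc., 2005.

\bibitem[LTXZZ]{LTXZZ} Y.~Liu, Y.~Tian, L.~Xiao, W.~Zhang and X.~Zhu, \emph{On the Beilinson--Bloch--Kato conjecture for Rankin--Selberg motives}, Invent. Math. \textbf{228} (2022), 107--375.

\bibitem[Lus76]{Lus76} G.~Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. \textbf{38} (1976), 101--159.

\bibitem[LZ18]{LZ18} C.~Li and Y.~Zhu, \emph{Arithmetic intersection on GSpin Rapoport--Zink spaces}, Compos. Math. \textbf{154} (2018), 1407--1440.

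\bibitem[Mes72]{Mes72} W.~Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. \textbf{264}, Springer, 1972.

\bibitem[MP16]{MP16} K.~Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties}, Compos. Math. \textbf{152} (2016), 769--824.

\bibitem[Ogu79]{Ogu79} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979), 3--86.

\bibitem[Oki20]{Oki20} Y.~Oki, \emph{Rapoport--Zink spaces for spinor groups with special maximal parahoric level structure}, arXiv:2012.07078.

\bibitem[Oki22]{Oki22} Y.~Oki, \emph{On supersingular loci of Shimura varieties for quaternionic unitary groups of degree $2$}, Manuscripta Math. \textbf{167} (2022).

\bibitem[RTW14]{RTW14} M.~Rapoport, U.~Terstiege and S.~Wilson, \emph{The supersingular locus of the Shimura variety for $\mathrm{GU}(1,n-1)$ over a ramified prime}, Math. Z. \textbf{276} (2014), 1165--1188.

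\bibitem[RZ96]{RZ96} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141}, Princeton Univ. Press, 1996.

\bibitem[Tit79]{Tit79} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979), 29--69.

\bibitem[Vol10]{Vol10} I.~Vollaard, \emph{The supersingular locus of the Shimura variety for $\mathrm{GU}(1,s)$}, Canad. J. Math. \textbf{62} (2010), 668--720.

\end{thebibliography}

\end{document}
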